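\documentclass{article}

\usepackage{a4wide, amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}

\title{Elementarily equivalent finitely presented\\ lattice-ordered groups need not be isomorphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct infinitely many finitely presented lattice-ordered groups which satisfy the same first
order sentences and are pairwise non-isomorphic. This answers a question of Sabbagh. The groups are
metabelian and have three generators.

Each group is built from a path in the modular curve $X_0(11)$. The isomorphism type of the group
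determines a period of this path, while a first order sentence only detects congruence information
about it. The proofs are elementary, and no knowledge of modular curves is needed to read them.
\end{abstract}

\section{Introduction}

A {\bf lattice-ordered group}, or {\bf $\ell$-group}, is a group with a lattice order which is
invariant under left and right multiplication. Two $\ell$-groups are {\bf elementarily equivalent}
if they satisfy the same first order sentences in the language $\{\cdot,{}^{-1},1,\vee,\wedge\}$.
{\bf Sabbagh's problem}, recorded as Problem~1.54 in the list of Bludov, Glass, Kopytov and
Medvedev~\cite{BGKM}, asks whether elementarily equivalent finitely presented $\ell$-groups must be
isomorphic. Here presentations are taken in the variety of all $\ell$-groups.

We show that the answer is negative, and that a single complete theory can have infinitely many
finitely presented models.

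\begin{theorem}\label{T:main}
There are $\ell$-groups $G_1,G_2,G_3,\dots$ with the following properties.
\begin{enumerate}
\item Each $G_j$ is finitely presented and is generated, as an $\ell$-group, by three elements.
\item Each $G_j$ has an abelian $\ell$-ideal with abelian quotient, and satisfies the law
      $g^{22}h^{22}=h^{22}g^{22}$.
\item The $G_j$ are pairwise non-isomorphic.
\item The $G_j$ are all elementarily equivalent.
\end{enumerate}
\end{theorem}

In particular, the answer remains negative for finite presentations relative to any variety which
contains these groups, such as the variety of normal-valued $\ell$-groups.

The earlier results on finitely presented $\ell$-groups that we know of are positive. Glass,
Macintyre and Point~\cite{GMP} proved that free abelian $\ell$-groups of distinct finite ranks are
not elementarily equivalent. Glass and Point~\cite{GP} proved that elementary equivalence implies
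isomorphism for finitely presented abelian $\ell$-groups with at most three generators.
Theorem~\ref{T:main} shows that their result does not extend to metabelian $\ell$-groups. If one
only asks for finite generation, there are easy counterexamples: the ordered subgroups
$\ZZ+\ZZ\xi$ of $\RR$, with $\xi$ irrational, are all elementarily equivalent
(see~\cite[Comment~1.55]{BGKM}), but they are not finitely presented. For groups without an order,
finitely presented counterexamples go back to Zil'ber~\cite{Zilber}; see also~\cite{Oger}. We do not
settle the abelian case of Sabbagh's problem, which is Mundici's Problem~1.55 in~\cite{BGKM}.

The construction starts from the $\ell$-group of integer piecewise linear functions on a quadrant,
as in the work of Baker and Beynon~\cite{Beynon}. We add infinitesimal elements, which are permuted
by these functions as in the groups of Scrimger~\cite{Scrimger}. The permutation action records a
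line in the space of linear forms modulo $11$, and this line changes finitely many times as one
crosses the quadrant. Adding up these local data with Manin's symbols~\cite{Manin} gives an integer
which is an invariant of the $\ell$-group. A sentence of given length, on the other hand, can only
compare such data modulo a fixed integer, and modulo any fixed integer the difference between two of
our groups can be confined to an arbitrarily narrow cone.

The rest of the introduction describes the groups completely. Standard material is recalled in
\S\ref{SS:basic}, the combinatorial datum on which the groups depend is defined in
\S\ref{SS:frames}, and the groups appear in \S\ref{SS:groups}. Three properties of this datum are
established in \S\ref{S:frames}. In \S\ref{S:algebra} we find a finite presentation of each group
and tell the groups apart, and in \S\ref{S:game} we prove that they are elementarily equivalent.

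\subsection{Basic facts about lattice-ordered groups}\label{SS:basic}

We use three general facts, which can be found in~\cite{Glass}. If $g\wedge h=1$, then $g$ and $h$
commute. Every term is equivalent, in all $\ell$-groups, to a term $\bigvee_i\bigwedge_j\gamma_{ij}$
in which the $\gamma_{ij}$ are group words. Finally, by Holland's theorem~\cite{Holland}, every
$\ell$-group acts faithfully on a totally ordered set by order-preserving permutations, in such a
way that $\vee$ and $\wedge$ are computed pointwise. We write actions on the left.

Let $C=\{(x,y)\in\RR^2\mid x,y\ge0\}$, and let $P$ be the set of primitive integer vectors in $C$,
ordered by $p<q\Leftrightarrow\det(p,q)>0$. Its first and last elements are $e_1=(1,0)$ and
$e_2=(0,1)$.

\begin{definition}
For $p<q$ in $P$, the {\bf interval} $[p,q]$ is the closed cone spanned by $p$ and $q$. It is an
{\bf edge} if $\det(p,q)=1$. A {\bf chain} is a subdivision of $C$ into finitely many edges, and the
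ends of these edges are its {\bf vertices}. To {\bf halve} an edge $[p,q]$ is to replace it by the
edges $[p,p+q]$ and $[p+q,q]$.
\end{definition}

The elements of $P$ in an edge $[p,q]$ are the vectors $\alpha p+\beta q$ with $\alpha,\beta\ge0$
coprime. We recall two classical properties of Farey subdivisions. Every finite subset of $P$ is
contained in the set of vertices of some chain, and every subdivision of an edge into edges is
obtained by repeated halving. Hence any two chains have a common refinement which is obtained from
each of them by halving.

Let $A$ be the set of functions $C\to\RR$ which are linear on each edge of some chain and take
integer values on $P$. It is an abelian $\ell$-group under the pointwise operations. Given a chain
with vertices $p_0<\dots<p_k$, its {\bf hat functions} $h_0,\dots,h_k\in A$ are linear on its edges
and satisfy $h_i(p_j)=\delta_{ij}$. If $[p_{i-1},p_i]$ is halved, the functions $h_{i-1}$ and $h_i$
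are replaced by
$$
 h_{i-1}-(h_{i-1}\wedge h_i),\qquad h_{i-1}\wedge h_i,\qquad h_i-(h_{i-1}\wedge h_i).
$$
Therefore the hat functions of any chain generate $A$ as an $\ell$-group. In particular, so do the
coordinate functions $x$ and $y$.

Let $\Omega$ be the set of points of $C$ on the line $x+y=1$ whose coordinates are irrational. An
element $f\in A$ is linear near each $\xi\in\Omega$, and $f(\xi)=0$ only if $f$ vanishes near $\xi$.
Every edge $E$ has a {\bf support function}, that is, an element $e\ge0$ of $A$ such that, for
$\xi\in\Omega$, one has $e(\xi)>0$ if and only if $\xi\in E$. Indeed, one can take the meet of the
hat functions at the ends of $E$, in a chain containing $E$. A {\bf step function} is a function on
$\Omega$ which is constant on each edge of some chain.

\subsection{Frames}\label{SS:frames}

A vector in $(\ZZ/N)^2$ is {\bf unimodular} if it belongs to a basis.

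\begin{definition}
A {\bf frame modulo $N$} is a map $w:P\to(\ZZ/N)^2$ such that, on every edge $[p,q]$ of some chain,
$$
 w(\alpha p+\beta q)=\alpha w(p)+\beta w(q)\qquad\mbox{and}\qquad\det(w(p),w(q))=1 .
$$
We say that $w$ is {\bf linear} on such an edge. The vector $w(p)$ is the {\bf colour} of $p$, and
$w(e_1)$, $w(e_2)$ are the {\bf end colours} of $w$.
\end{definition}

If $w$ is linear on an edge, it is linear on every edge contained in it. All colours are unimodular.
Any assignment of vectors $u_0,\dots,u_k$ to the vertices of a chain, with $\det(u_{i-1},u_i)=1$ for
all $i$, extends to a unique frame which is linear on the edges of that chain.

\begin{example}\label{E:frames}\em
Modulo $22$, put $u_{2i}=(1,8i)$ and $u_{2i+1}=(3,2i+1)$. Then
$$
 \det(u_{2i},u_{2i+1})=1-22i\equiv1,\qquad \det(u_{2i+1},u_{2i+2})=22i+23\equiv1 .
$$
For $j\ge1$, let $w_j$ be the frame modulo $22$ which takes the values $u_0,\dots,u_{22j}$ at the
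vertices of the chain $(1,0),(1,1),\dots,(1,22j-1),(0,1)$. Both end colours of $w_j$ are equal to
$(1,0)$, for every $j$.
\end{example}

If $f\in A$ and $w$ are linear on an edge $E$, there is a unique $\lambda\in(\ZZ/N)^2$ such that
$f(r)\equiv\lambda\cdot w(r)\pmod N$ for all $r\in E\cap P$. We call $\lambda$ the
{\bf coefficient} of $f$ on $E$. It is determined by the values of $f$ modulo $N$ and of $w$ at the
ends of $E$, and it does not change when we pass to a smaller edge. Every $\lambda$ is the
coefficient of some $f$.

\subsection{The groups}\label{SS:groups}

Let $w$ be a frame modulo $22$, and let $Q=\ZZ/2\times\ZZ/22$. Given $f\in A$ and $\xi\in\Omega$,
let $(\lambda_1,\lambda_2)$ be the coefficient of $f$ on a small edge containing $\xi$, and define
$$
 \chi_\xi(f)=(\lambda_1\bmod2,\ \lambda_2)\in Q .
$$
Each $\chi_\xi$ is a surjective group homomorphism, and $\xi\mapsto\chi_\xi(f)$ is a step function.
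Let $B$ be the additive group of functions $b:\Omega\times Q\to\ZZ$ which are step functions in the
first variable. The group $A$ acts on $B$ by $b^f(\xi,\kappa)=b(\xi,\kappa+\chi_\xi(f))$.

\begin{definition}
The group $G(w)$ is the set $A\times B$ with the product $(f,b)(g,c)=(f+g,\,b^g+c)$. For
$\xi\in\Omega$ and $\kappa\in Q$, put
$$
 \omega_{\xi,\kappa}(f,b)=(f(\xi),\,b(\xi,\kappa))\in\RR\times\ZZ ,
$$
where $\RR\times\ZZ$ is ordered lexicographically. We set $g\le g'$ if
$\omega_{\xi,\kappa}(g)\le\omega_{\xi,\kappa}(g')$ for all $\xi$ and $\kappa$.
\end{definition}

This makes $G(w)$ an $\ell$-group. Indeed, the join of $(f,b)$ and $(g,c)$ is $(f\vee g,d)$, where
$d$ equals $b$, $c$ or $\max(b,c)$ according as $f(\xi)$ is greater than, less than or equal to
$g(\xi)$. Meets are similar, so each $\omega_{\xi,\kappa}$ is a lattice homomorphism. Right
multiplication permutes the maps $\omega_{\xi,\kappa}$ and adds constants to them, so it preserves
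the order. Left multiplication preserves the order because $f(\xi)=f'(\xi)$ implies
$\chi_\xi(f)=\chi_\xi(f')$.

We regard $A$ and $B$ as $\ell$-subgroups of $G(w)$, so that $(f,b)=fb$ and $f^{-1}bf=b^f$. Then $B$
is an abelian $\ell$-ideal with quotient $A$. The elements $(f,b)$ with $\chi_\xi(f)=0$ for all
$\xi$ commute with each other, and every $22$nd power is of this form. Hence $G(w)$ satisfies
part~2 of Theorem~\ref{T:main}.

The groups in Theorem~\ref{T:main} are $G_j=G(w_j)$, where $w_j$ is the frame from
Example~\ref{E:frames}. Part~1 is Proposition~\ref{P:presentation}. Part~3 follows from
Proposition~\ref{P:isomorphism} and Example~\ref{E:symbol}, and part~4 follows from
Theorem~\ref{T:equivalence}.

\section{Frames and their symbols}\label{S:frames}

We need three properties of frames. Any pattern of colours can be reproduced inside any edge. A
frame can be lifted to any higher modulus with control of its end colours. Finally, frames
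nevertheless have an integer invariant.

\subsection*{Colours inside an edge}

\begin{lemma}\label{L:colours}
Let $W$ be a frame modulo $N$ which is linear on the edge $[p,q]$.
\begin{enumerate}
\item Every unimodular vector is the colour of some element of $P$ in the interior of $[p,q]$.
\item Let $u_0,\dots,u_s$ satisfy $\det(u_{i-1},u_i)=1$ for all $i$. If $u_0=W(p)$, there are
      $p=p_0<\dots<p_s<q$ such that each $[p_{i-1},p_i]$ is an edge and $W(p_i)=u_i$. Similarly, if
      $u_s=W(q)$, there is such a sequence with $p<p_0<\dots<p_s=q$.
\end{enumerate}
\end{lemma}

\begin{proof}
A unimodular vector has the form $\alpha W(p)+\beta W(q)$ with $\gcd(\alpha,\beta,N)=1$. Such a pair
$(\alpha,\beta)$ is congruent modulo $N$ to a pair of coprime positive integers, which proves
Claim~1.

If $u_0=W(p)$, then $u_1=W(q)+aW(p)$ for some integer $a\ge1$. Put $p_1=q+ap$. Then $[p,p_1]$ and
$[p_1,q+(a-1)p]$ are edges contained in $[p,q]$, and $W(p_1)=u_1$. We continue inside the second of
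these edges. The other half of Claim~2 is symmetric.
\end{proof}

\subsection*{Lifting frames}

The next lemma is an elementary form of Wohlfahrt's theorem on the level of congruence
subgroups~\cite{Wohlfahrt}.

\begin{lemma}\label{L:lift}
Let $w$ and $w'$ be frames modulo $m$ with the same end colours, and let $N$ be a multiple of $m$.
Then $w$ and $w'$ are the reductions of two frames modulo $N$ with the same end colours.
\end{lemma}

\begin{proof}
Let $u_0,\dots,u_k$ be the colours of the vertices of a chain on whose edges $w$ is linear, and let
$U_0$ be a unimodular lift of $u_0$. Given a unimodular lift $U_{i-1}$ of $u_{i-1}$, choose $V$ with
$\det(U_{i-1},V)=1$. Then $u_i\equiv V+aU_{i-1}\pmod m$ for some integer $a$, and we put
$U_i=V+aU_{i-1}$. This defines a lift $W$ of $w$. In the same way we obtain a lift $W'$ of $w'$ with
$W'(e_1)=U_0$. It remains to correct the colour of $e_2$.

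For a unimodular vector $U$ and an integer $t$, consider the transvection
$$
 T_{U,t}(X)=X+mt\det(U,X)\,U .
$$
It has determinant $1$, fixes $U$, and is the identity modulo $m$. By Lemma~\ref{L:colours}~(1),
there is $r\in P$ with $e_1<r<e_2$ and $W(r)=U$. The map which equals $W$ on $[e_1,r]$ and
$T_{U,t}\circ W$ on $[r,e_2]$ is again a frame lifting $w$. Thus we may replace $W(e_2)$ by its image
under any $T_{U,t}$ without changing $W(e_1)$, and we may do so repeatedly.

Choose coordinates, by a change of basis of determinant $1$, in which $W'(e_2)=(1,0)$. Then
$W(e_2)=(\alpha,\beta)$ with $\alpha\equiv1$ and $\beta\equiv0\pmod m$. We use three transvections.
Taking $U=(1,0)$ replaces $\alpha$ by $\alpha+mt\beta$, and this is a unit modulo $N$ when $t$ is the
product of the primes which divide $N$ but not $\alpha$. So we may assume that $\alpha$ is a unit.
Taking $U=(0,1)$ replaces $\beta$ by $\beta-mt\alpha$, so we may assume that $\beta=\alpha-1$.
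Finally, taking $U=(1,1)$ and $mt=\alpha-1$ gives the vector $(1,0)$.
\end{proof}

\subsection*{The symbol of a frame}

Define $M:\FF_{11}\cup\{\infty\}\to\ZZ$ by $M(3)=M(4)=1$, $M(7)=M(8)=-1$, and $M(\theta)=0$
otherwise. This is one of Manin's modular symbols of level $11$~\cite{Manin}. We only need the
identities
\begin{equation}\label{E:Manin}
 M(\theta)=M\Big(\frac{\theta}{\theta+1}\Big)+M(\theta+1),\qquad M(1/\theta)=M(\theta).
\end{equation}
The second holds because $3\cdot4=7\cdot8=1$ in $\FF_{11}$. The first can be read from the following
table.
$$
\begin{array}{c|rrrrrrrrrrrr}
\theta               &0&1& 2&3&4& 5& 6& 7& 8&9&10&\infty\\
\theta/(\theta+1)    &0&6& 8&9&3&10& 4& 5& 7&2&\infty&1\\ \hline
M(\theta/(\theta+1)) &0&0&-1&0&1& 0& 1& 0&-1&0&0&0\\
M(\theta+1)          &0&0& 1&1&0& 0&-1&-1& 0&0&0&0\\
M(\theta)            &0&0& 0&1&1& 0& 0&-1&-1&0&0&0
\end{array}
$$

\begin{definition}
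Let $w$ be a frame modulo $22$, and let $v(p)\in\FF_{11}$ be the first coordinate of $w(p)$, reduced
modulo $11$. The {\bf ratio} of an edge $[p,q]$ on which $w$ is linear is
$v(p)/v(q)\in\FF_{11}\cup\{\infty\}$. The {\bf symbol} $\mu(w)$ is the sum of the values of $M$ at
the ratios of the edges of a chain on which $w$ is linear.
\end{definition}

The ratio is defined, since $v(p)$ and $v(q)$ cannot both vanish. The two halves of an edge of ratio
$\theta$ have ratios $\theta/(\theta+1)$ and $\theta+1$. So, by~(\ref{E:Manin}), the symbol does not
depend on the chain.

\begin{example}\label{E:symbol}\em
The $22j$ edges used to define $w_j$ have ratios $1/3=4$ and $3$, alternately. Hence $\mu(w_j)=22j$.
\end{example}

\section{Algebraic structure of the groups}\label{S:algebra}

Throughout this section, $w$ is a frame modulo $22$.

\subsection{A finite presentation}

Fix a chain $p_0<\dots<p_k$ on whose edges $E_i=[p_{i-1},p_i]$ the frame $w$ is linear, and let
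$h_0,\dots,h_k$ be its hat functions. For $f$ linear on $E_i$, write $\chi_i(f)$ for the constant
value of $\chi_\xi(f)$ on $E_i$. Note that $\chi_i(h_j)=0$ unless $j\in\{i-1,i\}$. Let
$a_{i,\kappa}\in B$ be the characteristic function of $(\Omega\cap E_i)\times\{\kappa\}$. The
following relations hold in $G(w)$.
\begin{enumerate}
\item[(R1)] $h_i\ge1$ and $h_ih_j=h_jh_i$ for all $i,j$, and $h_i\wedge h_j=1$ if $|i-j|\ge2$.
\item[(R2)] $a_{i,\kappa}\wedge a_{j,\kappa'}=1$ if $(i,\kappa)\ne(j,\kappa')$.
\item[(R3)] $h_j^{-1}a_{i,\kappa}h_j=a_{i,\,\kappa-\chi_i(h_j)}$.
\item[(R4)] $a_{i,\kappa}\le h_{i-1}\wedge h_i$.
\end{enumerate}
We regard an inequality $g\le h$ as the equation $g\vee h=h$. The point of the next proof is that
these finitely many relations force the $a_{i,\kappa}$ to be infinitesimal. As in~\cite{HM}, we check
a relation by evaluating it at one point of a totally ordered set.

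\begin{proposition}\label{P:presentation}
The generators $h_j$, $a_{i,\kappa}$ and the relations (R1)--(R4) form a presentation of the
$\ell$-group $G(w)$. Moreover, $G(w)$ is generated by three elements.
\end{proposition}

\begin{proof}
The $h_j$ generate $A$. If $e$ is a support function of an edge $E\subseteq E_i$, then
$a_{i,\kappa}\wedge e$ is the characteristic function of $(\Omega\cap E)\times\{\kappa\}$, and these
functions generate the group $B$. So the given elements generate $G(w)$. Let $a_0$ be the
characteristic function of $\Omega\times\{0\}$. Then $a_{i,0}=a_0\wedge h_{i-1}\wedge h_i$, and
$a_{i,\kappa}$ is conjugate to $a_{i,0}$ by an element of $A$. Hence $x$, $y$ and $a_0$ also generate
$G(w)$.

Let $H$ be an $\ell$-group with elements, denoted by the same letters, which satisfy (R1)--(R4). Let
$t=\bigvee\bigwedge\gamma_{rs}$ be a term in the generators which is trivial in $G(w)$, and let $S$
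consist of the group words $\gamma_{rs}$ and the empty word. Let $H$ act on a totally ordered set as
in Holland's theorem, and let $z$ be a point of this set. We must show that $tz=z$. It suffices to
find $\xi$ and $\kappa$ such that
\begin{equation}\label{E:monotone}
 \omega_{\xi,\kappa}(\gamma)\le\omega_{\xi,\kappa}(\delta)\quad\Longrightarrow\quad
 \gamma z\le\delta z\qquad\mbox{for all }\gamma,\delta\in S .
\end{equation}
Indeed, the map $\omega_{\xi,\kappa}(\gamma)\mapsto\gamma z$ is then well defined on $S$ and commutes
with maxima and minima, so $\omega_{\xi,\kappa}(t)=\omega_{\xi,\kappa}(1)$ gives $tz=z$.

{\it Step 1: Choice of $\kappa$.} By (R1), there is $i\in\{1,\dots,k\}$ such that $h_j$ fixes $z$ for
all $j\notin\{i-1,i\}$. By (R2) the $a_{j,\kappa}$ are positive and commute, and by (R4) they fix $z$
when $j\ne i$. By (R2) again, we can choose $\kappa$ such that $a_{i,\kappa'}$ fixes $z$ for all
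$\kappa'\ne\kappa$. Put $a=a_{i,\kappa}$.

The relations allow us to rewrite each group word $\gamma$, both in $H$ and in $G(w)$, as a product
of powers of the $h_j$ followed by a product of powers of the $a_{j,\kappa'}$. Let $\nu_\gamma$ be
the part of this product which involves $h_{i-1}$ and $h_i$, regarded as an element of the free
abelian group $L$ on these two letters, and let $n_\gamma$ be the exponent of $a$. The remaining
generators commute with $a$ and fix $z$. Hence, for every $\xi\in\Omega\cap E_i$,
$$
 \gamma z=\nu_\gamma a^{n_\gamma}z\qquad\mbox{and}\qquad
 \omega_{\xi,\kappa}(\gamma)=(\nu_\gamma(\xi),\,n_\gamma).
$$

{\it Step 2: Choice of $\xi$.} Order $L$ by declaring $\nu$ positive if $\nu z>z$, or if $\nu z=z$
and $\nu$ is lexicographically positive. This is a total group order in which $h_{i-1}$ and $h_i$ are
positive. No non-empty product of positive elements is trivial. So, for any finite set of positive
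elements, some homomorphism $L\to\RR$ is positive on all of them (Gordan's theorem), and after a
small perturbation it is injective. If the set contains $h_{i-1}$ and $h_i$, this homomorphism is a
positive multiple of the evaluation at some $\xi\in\Omega\cap E_i$. We can thus choose $\xi$ so that
the elements $\nu_\gamma$, for $\gamma\in S$, are ordered in the same way as the numbers
$\nu_\gamma(\xi)$.

{\it Step 3: Proof of (\ref{E:monotone}).} If $\nu_\gamma=\nu_\delta$, the implication follows from
$a\ge1$. Otherwise $\nu=\nu_\gamma^{-1}\nu_\delta$ is positive, and it is enough to show that
$a^nz\le\nu a^{n'}z$ for all integers $n,n'$. This is clear if $az=z$, so assume that $az\ne z$.

Write $\nu=\nu_0^{\,s}$ with $s\ge1$ and $\nu_0$ primitive in $L$, so that $\nu_0z\ge z$. A function
in the kernel of $\chi_i$ takes even values at both ends of $E_i$, so $\chi_i(\nu_0)\ne0$. By (R3),
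the elements $a'=\nu_0^{-1}a\nu_0$ and $a''=\nu_0a\nu_0^{-1}$ are of the form $a_{i,\kappa'}$ with
$\kappa'\ne\kappa$. Hence they fix $z$ and commute with $a$. Now $a\nu_0z=\nu_0a'z=\nu_0z$. As $a$
does not fix $z$, we get $\nu_0z>z$, and so $\nu_0z=a^n\nu_0z>a^nz$ for all $n$. It follows that
$$
 \nu_0a^{n'}z=(a'')^{n'}\nu_0z>(a'')^{n'}a^nz=a^nz .
$$
The case $n=n'$ shows that $\nu_0$ moves $a^{n'}z$ upwards. Therefore
$\nu a^{n'}z\ge\nu_0a^{n'}z>a^nz$, as required.
\end{proof}

\subsection{Isomorphisms}

\begin{proposition}\label{P:isomorphism}
If the $\ell$-groups $G(w)$ and $G(w')$ are isomorphic, then $\mu(w)=\mu(w')$.
\end{proposition}

\begin{proof}
Let $\varphi:G(w)\to G(w')$ be an isomorphism. In both groups, an element $g$ lies in $B$ if and only
if the set $\{g^n\mid n\in\ZZ\}$ is bounded above: the element $(x+y,0)$ is an upper bound for $B$,
and the multiples of a non-zero element of $A$ have no upper bound. So $\varphi(B)=B$, and $\varphi$
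induces an automorphism $\psi$ of the $\ell$-group $A$.

As $x$ and $y$ generate $A$, we have $\psi(f)=f\circ\Theta$ for all $f\in A$, where
$\Theta=(\psi(x),\psi(y)):C\to C$. The same holds for $\psi^{-1}$. Hence $\Theta$ is a homeomorphism
whose linear pieces lie in $\mathrm{GL}_2(\ZZ)$. Choose a chain such that $\Theta$ and $w'$ are
linear on each of its edges $E'$, and $w$ is linear on each of the edges $E=\Theta(E')$. The edges
$E$ also form a chain.

Let $B_E$ be the set of elements of $B$ which vanish outside $E$, and let $e$ be a support function
of $E$. An element $b\in B$ lies in $B_E$ if and only if $b\le g$ and $b^{-1}\le g$ for every $g\ge1$
whose image in $A$ is $e$. (For the ``if'' part, take $g=(e,0)$.) Since $\psi(e)$ is a support
function of $E'$, we obtain $\varphi(B_E)=B_{E'}$.

Next, $(f,c)$ centralises $B_E$ if and only if $\chi_\xi(f)=0$ for all $\xi\in\Omega\cap E$. So this
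condition on $f$ is equivalent to the corresponding condition on $f\circ\Theta$, for $w'$ and $E'$.
Write $E=[p,q]$. A function $f$ which is linear on $E$ satisfies the condition if and only if its
coefficient on $E$ is $(\lambda_1,0)$ with $\lambda_1$ even. The pairs $(f(p),f(q))$ which arise in
this way, reduced modulo $11$, fill the line in $\FF_{11}^2$ spanned by $(v(p),v(q))$.

As $\Theta$ maps the ends of $E'$ to the ends of $E$, the ratios of $E$ and $E'$ are equal if
$\Theta$ preserves the orientation, and are inverse to each other if it does not. In both cases $M$
takes the same value on them, by~(\ref{E:Manin}). Adding over all edges gives $\mu(w)=\mu(w')$.
\end{proof}

\section{Elementary equivalence}\label{S:game}

We view an $\ell$-group as a relational structure, with the relations $g\le h$ and $g_1g_2=g_3$. The
operations are defined from these relations by the same formulas in all $\ell$-groups. We use the
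Ehrenfeucht--Fra\"{\i}ss\'e game~\cite{Hodges}. In each round the first player chooses an element of
one of two structures, and the second player chooses an element of the other one. The second player
wins if the chosen tuples satisfy the same atomic formulas. If she has a winning strategy for every
finite number of rounds, the structures are elementarily equivalent.

Her strategy will be to copy the moves of her opponent edge by edge, except in one interval, where
all relevant quantities are either zero or large. This exceptional interval shrinks at every round.

\subsection{Comparing tuples}

For $z,z'\in\ZZ^n$, write $z\sim_Nz'$ if $z\equiv z'\pmod N$ and, for every $c\in\ZZ^n$ with entries
in $[-N,N]$, the integers $c\cdot z$ and $c\cdot z'$ are equal, or both greater than $N$, or both
less than $-N$. This is an equivalence relation with finitely many classes.

\begin{lemma}\label{L:Presburger}
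For all $n\ge0$ and $K\ge1$, there is a multiple $N$ of $K$ with the following property. If
$z\sim_Nz'$ in $\ZZ^n$, then for every $t\in\ZZ$ there is $t'\in\ZZ$ such that $(z,t)\sim_K(z',t')$.
\end{lemma}

\begin{proof}
Each class of $\sim_K$ in $\ZZ^{n+1}$ is definable in $(\ZZ,+,<,0,1)$, and so is its projection to
$\ZZ^n$. By Presburger's quantifier elimination~\cite{Hodges}, this projection is a finite Boolean
combination of linear inequalities and congruences with integer coefficients. Let $N$ be a multiple
of $K$ and of all the moduli which occur, larger than the absolute values of all the coefficients and
constants. Then each of the finitely many projections is a union of classes of $\sim_N$.
\end{proof}

Let $w$ and $w'$ be frames modulo $22$ with the same end colours, and fix a number $d$ of rounds. Put
$N_d=22$. For $n=d-1,\dots,0$, let $N_n$ be the integer given by Lemma~\ref{L:Presburger} for $n$ and
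$K=N_{n+1}$. By Lemma~\ref{L:lift}, we can lift $w$ and $w'$ to frames $W$ and $W'$ modulo $N_0$ with
the same end colours. From now on, colours refer to $W$ and $W'$.

Let $\bar g=((f_1,b_1),\dots,(f_n,b_n))$ be a tuple in $G(w)$, with $n\le d$, and put
$F=(f_1,\dots,f_n)$. A {\bf small form} is a function $c\cdot F$, where $c\in\ZZ^n$ has entries in
$[-N_n,N_n]$.

\begin{definition}
An edge is {\bf adapted} to $\bar g$ if $W$ and $F$ are linear on it, each $b_l$ is constant on it as
a function of $\xi$, and no small form is positive at one end and negative at the other.

An interval $J$ is {\bf uniform} for $\bar g$ if the following conditions hold.
\begin{enumerate}
\item There are vectors $\lambda_1,\dots,\lambda_n$ modulo $N_n$ such that
      $f_l(r)\equiv\lambda_l\cdot W(r)\pmod{N_n}$ for all $l$ and all $r\in J\cap P$.
\item Each $b_l$ is constant on $J$ as a function of $\xi$.
\item On $J\cap P$, each small form is identically zero, or always greater than $N_n$, or always less
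      than $-N_n$.
\end{enumerate}
The {\bf type} of $J$ consists of the $\lambda_l$, the values of the $b_l$, and the signs of the
small forms.
\end{definition}

Every interval can be subdivided into adapted edges, and an edge contained in an adapted edge is
adapted. We use the same notions, with primes, for a tuple $\bar g'$ of length $n$ in $G(w')$. For
$p,p'\in P$, write
$$
 p\approx p'\qquad\mbox{if}\qquad W(p)=W'(p')\ \mbox{ and }\ F(p)\sim_{N_n}F'(p').
$$

\begin{definition}
Two adapted edges $[p,q]$ and $[p',q']$ {\bf match} if $p\approx p'$, $q\approx q'$, and $b_l$ and
$b'_l$ take the same values on them for each $l$. Two uniform intervals $[p,q]$ and $[p',q']$
{\bf match} if they have the same type, $W(p)=W'(p')$ and $W(q)=W'(q')$.

The pair $(\bar g,\bar g')$ is {\bf good} if there are subdivisions $I_1,\dots,I_k$ and
$I'_1,\dots,I'_k$ of $C$ into consecutive intervals, and an index $i_0$, such that $I_{i_0}$ and
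$I'_{i_0}$ are matching uniform intervals, and $I_i$ and $I'_i$ are matching adapted edges for all
$i\ne i_0$.
\end{definition}

\begin{lemma}\label{L:match}
With the above notation, the following hold.
\begin{enumerate}
\item The corresponding halves of two matching adapted edges match.
\item If $J$ and $J'$ are matching uniform intervals, and $r\in J\cap P$ and $r'\in J'\cap P$ have
      the same colour, then $r\approx r'$.
\item Every adapted edge contains a uniform edge in its interior.
\end{enumerate}
\end{lemma}

\begin{proof}
For Claim~1 we must show that $p+q\approx p'+q'$. The conditions on colours and congruences follow
from linearity. Consider a small form. If its values at $p$ and $q$ equal those of the corresponding
form at $p'$ and $q'$, the two sums are equal. Otherwise, the values at one pair of corresponding
ends are both greater than $N_n$, or both less than $-N_n$. The values at the other ends do not have
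the opposite sign, so the same inequality holds for both sums.

Claim~2 is immediate from the definitions. For Claim~3, let $[p,q]$ be the edge and let $m=N_n+1$.
The vectors $(m+1)p+mq$ and $(m+2)p+(m+1)q$ span an edge, all of whose elements of $P$ have the form
$\alpha p+\beta q$ with $\alpha,\beta>N_n$. A small form takes integer values at $p$ and $q$ which
are not of opposite signs. So it satisfies condition~3 on the new edge. Condition~2 is clear, and for
condition~1 we take the coefficients of the $f_l$ on $[p,q]$.
\end{proof}

\subsection{The strategy}

\begin{lemma}\label{L:atomic}
If $(\bar g,\bar g')$ is good, then $\bar g$ and $\bar g'$ satisfy the same atomic formulas.
\end{lemma}

\begin{proof}
To $\xi\in\Omega$ we attach the signs of the small forms at $\xi$, the functions $b_l(\xi,\cdot)$ and
the elements $\chi_\xi(f_l)$. These data are constant on each $I_i$, and they agree with the
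corresponding data on $I'_i$. Indeed, on an adapted edge the signs and the $\chi_\xi(f_l)$ are
determined by the signs, the residues modulo $22$ and the colours at the two ends, and on a uniform
interval they are determined by the type.

Each of the formulas $g_i=g_j$, $g_i\le g_j$ and $g_ig_j=g_l$ holds if and only if, for every $\xi$,
the data at $\xi$ satisfy a certain condition. This is because $f_i-f_j$ and $f_i+f_j-f_l$ are small
forms. The claim follows.
\end{proof}

\begin{proposition}\label{P:extension}
Let $(\bar g,\bar g')$ be a good pair of tuples of length $n<d$. For every $g\in G(w)$ there is
$g'\in G(w')$ such that $((\bar g,g),(\bar g',g'))$ is good. The same holds with the roles of $G(w)$
and $G(w')$ exchanged.
\end{proposition}

\begin{proof}
By symmetry, it is enough to prove the first statement. Write $g=(f,b)$, and let $J$ and $J'$ be the
matching uniform intervals. Until Step~3, the word ``match'' and the symbol $\approx$ refer to
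$\bar g$ and $\bar g'$.

{\it Step 1: Outside the uniform intervals.} Halve the edges outside $J$ repeatedly, until they are
adapted to $(\bar g,g)$, and perform the same halvings outside $J'$. By Lemma~\ref{L:match}~(1),
corresponding edges still match.

{\it Step 2: Inside the uniform intervals.} Subdivide $J$ into edges adapted to $(\bar g,g)$. By
Lemma~\ref{L:match}~(3), we may assume that one of them, $J_1$, lies in the interior of $J$ and is
uniform for $(\bar g,g)$. All these edges are also adapted to $\bar g$, as $J$ is uniform for
$\bar g$.

Subdivide $J'$ into at least two edges on which $W'$ and $F'$ are linear. Recall that $J$ and $J'$
have the same colours at their ends. By Lemma~\ref{L:colours}~(2), the sequence of edges of $J$ which
precede $J_1$ can be copied into the first edge of $J'$, starting at the first end of $J'$, so that
corresponding vertices have the same colour. In the same way, the sequence of edges of $J$ which
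follow $J_1$ can be copied into the last edge of $J'$, finishing at the last end of $J'$. The copies
are adapted to $\bar g'$, and they match the original edges by Lemma~\ref{L:match}~(2). Let $J'_1$ be
the interval which is left between the two copies. It has the same colours at its ends as $J_1$.
Subdivide it into edges on which $W'$ and $F'$ are linear.

We now have a chain on the side of $G(w')$. To each of its vertices $r'$ we assign a partner $r\in P$
with $r\approx r'$. If $r'$ is not in the interior of $J'_1$, its partner is the corresponding
vertex. Otherwise, its partner is any element of $J_1\cap P$ with the colour of $r'$. Such an element
exists by Lemma~\ref{L:colours}~(1), and $r\approx r'$ by Lemma~\ref{L:match}~(2). Note that all
vertices in $J'_1$, including its ends, have their partners in $J_1$.

{\it Step 3: The new element.} By the choice of $N_n$, for each vertex $r'$ with partner $r$ there is
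an integer $f'(r')$ such that
\begin{equation}\label{E:partner}
 (F(r),f(r))\ \sim_{N_{n+1}}\ (F'(r'),f'(r')).
\end{equation}
Extend $f'$ linearly to each edge, obtaining an element of $A$. On each edge outside $J'_1$, give
$b'$ the value which $b$ has on the corresponding edge. On $J'_1$, give $b'$ the value which $b$ has
on $J_1$. Put $g'=(f',b')$.

By~(\ref{E:partner}), each small form of $(\bar g',g')$ has the same sign at a vertex as the
corresponding form of $(\bar g,g)$ has at its partner. So the edges outside $J'_1$ are adapted to
$(\bar g',g')$, and they match the corresponding edges for the extended tuples.

Finally, a vertex of $J'_1$ has the same colour as its partner in $J_1$. Hence~(\ref{E:partner})
shows that conditions 1 and~3 of uniformity hold at all vertices of $J'_1$, with the vectors
$\lambda_l$ and the signs given by the type of $J_1$ for $(\bar g,g)$. Every other element of
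$J'_1\cap P$ is a combination of two consecutive vertices with positive integer coefficients, and
$W'$, $F'$ and $f'$ are linear between these vertices. So the conditions hold on all of $J'_1\cap P$.
Condition~2 holds by construction. Thus $J_1$ and $J'_1$ are matching uniform intervals for the
extended tuples, which therefore form a good pair.
\end{proof}

\begin{theorem}\label{T:equivalence}
If $w$ and $w'$ are frames modulo $22$ with the same end colours, then $G(w)$ and $G(w')$ are
elementarily equivalent.
\end{theorem}

\begin{proof}
Fix the number $d$ of rounds. The pair of empty tuples is good, as one sees by taking $I_1=I'_1=C$
and recalling that $W$ and $W'$ have the same end colours. By Proposition~\ref{P:extension}, the
second player can keep the pair of chosen tuples good during all $d$ rounds. She then wins, by
Lemma~\ref{L:atomic}.
\end{proof}

All the frames $w_j$ have the same end colours, so this completes the proof of Theorem~\ref{T:main}.

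\begin{remark}\em
The two prime factors of $22$ play different roles. The factor $2$ ensures that every primitive
linear form acts non-trivially on $Q$, which is what makes the presentation finite. The factor $11$
provides the invariant. A frame traces a path in the modular curve $X_0(11)$, which has genus one,
and its symbol is a period of this path. Lemma~\ref{L:lift} expresses the fact that congruence
conditions do not detect such periods.

The finite permutation action is essential to our construction. By (R2) and (R3), each $G(w)$
contains a non-trivial positive element which is disjoint from one of its conjugates, so it is not a
subdirect product of totally ordered groups. We do not know whether there are counterexamples among
such subdirect products. The abelian case of this question is Mundici's problem.
\end{remark}

\end{document}
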